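# Sharp percolation transitions for Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two points of a finite-range Gibbs process in $\mathbb R^d$, $d\ge2$, if their distance is at most $r$. For weakly mixing processes, and for $r$ above the interaction range, we prove that the percolation transition in $r$ is sharp. Below the critical radius, cluster radii have exponential tails. Above it, assuming cubic symmetry, the radii of finite clusters have exponential tails, and thick slabs percolate if $d\ge3$. No correlation inequality is assumed. The results cover every non-critical radius for all processes in the disagreement percolation regime, and for hard spheres up to the spectral threshold. The main tool is a two-sided stochastic comparison with a finitely dependent model, uniform in the boundary condition.

## 1. Introduction

Connectivity in a system of interacting particles is usually modelled by joining the points of a Gibbs process that lie within distance $r$. The basic example is the hard-sphere fluid. An infinite cluster appears at a critical radius $r_c$, and one expects this to be the only transition: for every $r\ne r_c$, large finite clusters should be exponentially unlikely. For Poisson processes this *sharpness* is classical [MR, Ta, PP].

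For Gibbs processes, the existing theory has three gaps.

1. The works [St, Ar, Ja, Ma] give sufficient conditions for the presence or absence of percolation. They do not describe the clusters at radii close to $r_c$.
2. The decision-tree method of [DRT1] requires a monotonic measure. Dereudre and Houdebert [DH] adapted it to prove subcritical sharpness in the activity for the attractive area-interaction process. This is the closest earlier result, and it does not apply to repulsive interactions. Results without positive association, such as [HJM] for Cox processes and [MRV] for planar Gaussian fields, use the special structure of those models.
3. The supercritical theorem of Grimmett and Marstrand [GM] uses the FKG inequality through the square-root trick. Its extensions to Gaussian fields [DGRS, Se] also concern positively associated models.

To our knowledge, neither side of sharpness was known for hard spheres at any positive activity.

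Couplings of Gibbs processes also appear in the work of Hirsch, Otto and Svane [HOS] on normal approximation. Extending the disagreement couplings of [BM, LO], they build many locally perturbed Gibbs processes from one source of independent randomness and show that each perturbation has only a local effect. We use their total variation estimate to verify weak mixing in Section 3.1. In our proofs, we consider a positive density of simultaneous perturbations, and measure the disagreement through pivotal events. This yields three results.

1. Up to an arbitrarily small Bernoulli sprinkling, the discretized Gibbs percolation model dominates, and is dominated by, a finitely dependent model. There is no error term.
2. Cluster radii have exponential tails throughout the subcritical phase.
3. Finite cluster radii have exponential tails throughout the supercritical phase. A deletion argument replaces the square-root trick.

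Several ideas are borrowed. Comparison with finite-range models comes from [DGRS, Se], comparison of partial derivatives from [AG], and renormalization without seeds from [MT]. The staged construction in Section 4.2 is related to block decimation [OP] and to local preparation of Gibbs states [BKa], both of which assume stronger mixing.

Section 2 states the results and Section 3 gives examples. Section 4 constructs the couplings. Theorems 1 and 2 are proved in Sections 5 and 6. Appendix A contains a geometric surgery argument.

## 2. Model and main results

### 2.1. Conditions on the Gibbs process

Fix $d\ge2$. A configuration is a locally finite subset of $\mathbb R^d$. We write $B_s(A)=\{x:\operatorname{dist}(x,A)\le s\}$, and $|A|$ for volume or cardinality. Let $\kappa$ be a translation-invariant Papangelou intensity. Thus $\kappa$ is measurable and
$$\kappa(x,\psi)\kappa(y,\psi\cup\{x\})=\kappa(y,\psi)\kappa(x,\psi\cup\{y\}).$$
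We assume that, for some $\alpha,r_0>0$,
$$0\le\kappa\le\alpha,\qquad \kappa(x,\psi)=\kappa(x,\psi\cap B_{r_0}(x)),\qquad \lambda:=\kappa(0,\varnothing)>0.\tag{1}$$

For $\varphi=\{x_1,\dots,x_k\}$, put
$$w(\varphi\mid\psi)=\prod_{i\le k}\kappa(x_i,\psi\cup\{x_1,\dots,x_{i-1}\}).$$
Densities on finite configurations refer to the measure $\sum_k \mathrm dx_1\cdots\mathrm dx_k/k!$. For a bounded Borel set $D$ and a configuration $\psi\subset D^c$, the Gibbs measure $\mu_D^\psi$ has density $w(\cdot\mid\psi)/Z_D(\psi)$ on configurations in $D$. Here $1\le Z_D(\psi)\le e^{\alpha|D|}$.

Our second assumption is *weak mixing*. There are $C_0,c_0>0$ such that, for all bounded Borel sets $\Delta\subset D$ and all $\psi,\psi'\subset D^c$,
$$d_{\rm TV}\big(\mu_D^\psi|_\Delta,\ \mu_D^{\psi'}|_\Delta\big)\le C_0\,|B_{r_0}(\Delta)|\,e^{-c_0\operatorname{dist}(\Delta,D^c)}.\tag{2}$$

An infinite-volume Gibbs process $X$ is one for which $X\cap D$ has conditional law $\mu_D^{X\setminus D}$ given $X\setminus D$, for every bounded $D$. These are the DLR equations. Such a process exists under (1); see [De]. By (2) it is unique, and therefore inherits the symmetries of $\kappa$. Condition (2) also makes it mixing under translations.

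### 2.2. Statement of main results

An *$r$-path* is a sequence of points with consecutive distances at most $r$. Let $r_c$ be the infimum of all $r$ for which, with positive probability, $X$ contains an infinite self-avoiding $r$-path.

Let $\mathcal C_r$ be the set of points reachable from $0$ by an $r$-path in $X\cup\{0\}$. Write $\operatorname{rad}\mathcal C_r=\sup\{|x|:x\in\mathcal C_r\}$.

**Theorem 1 (Subcritical sharpness).** *Assume (1) and (2), and let $r_0<r<r_c$. There are $C,c>0$ such that*
$$\mathbb P(\operatorname{rad}\mathcal C_r\ge t)\le Ce^{-ct}\qquad\text{for all }t\ge0.$$

**Theorem 2 (Supercritical sharpness).** *Assume (1) and (2), and let $\kappa$ be invariant under permutations and reflections of the coordinates. Let $r>\max\{r_0,r_c\}$.*

*(a) There are $C,c>0$ such that $\mathbb P(t\le\operatorname{rad}\mathcal C_r<\infty)\le Ce^{-ct}$ for all $t\ge0$.*

*(b) If $d\ge3$, there is $M<\infty$ such that, with positive probability, $X\cap(\mathbb R^2\times[-M,M]^{d-2})$ contains an infinite self-avoiding $r$-path.*

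We make no claim about $r=r_c$, about the behaviour of the constants near $r_c$, or about processes violating (2).

## 3. Examples

### 3.1. The disagreement percolation regime

Suppose that (1) holds and that $r_0<r_{\rm P}(\alpha)$, where $r_{\rm P}(\alpha)$ is the critical radius of the Poisson process of intensity $\alpha$. This is the standing assumption of [HOS], and (2) is the total variation estimate of [HOS, Section 4.2].

Since $X$ is a thinning of that Poisson process, $r_c\ge r_{\rm P}(\alpha)>r_0$. By monotonicity in $r$, Theorem 1 therefore covers every $r<r_c$. For symmetric $\kappa$, Theorem 2 covers every $r>r_c$. This applies to Strauss processes, to area-interaction processes of either sign, and to many-body interactions.

### 3.2. Hard spheres and repulsive pair potentials

Let $\kappa(x,\psi)=\lambda\exp(-\sum_{y\in\psi}V(|x-y|))$, where $V\ge0$ vanishes beyond $r_0$. Let $\hat g$ be the Fourier transform of $1-e^{-V(|\cdot|)}$, and put $\lambda_{\rm spec}=1/\operatorname{ess\,sup}(-\hat g)$.

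For $\lambda<\lambda_{\rm spec}$, Göbel et al. [G+, Section 1.2] prove strong spatial mixing. That is, the laws on $\Delta$ for two activity functions bounded by $\lambda$ differ by at most $C|\Delta|e^{-cs}$ in total variation, where $s$ is the distance from $\Delta$ to the set on which the functions differ. A boundary condition changes the activity only within distance $r_0$ of $D^c$, so (2) follows.

For hard spheres of diameter $r_0$, there are no edges when $r\le r_0$. Thus **hard-sphere percolation is sharp at every $r\ne r_c$, for all $d\ge2$ and all $\lambda<\lambda_{\rm spec}$**. According to [G+], the product $\lambda_{\rm spec}|B_{r_0}(0)|$ is approximately $7.56$ for $d=2$ and $11.60$ for $d=3$, and it grows exponentially with $d$.

## 4. Couplings with finitely dependent models

We assume (1) and (2) from now on, and rescale space so that $r_0=\sqrt d$.

### 4.1. Two comparison results

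For $r>r_0$, let $\mathbb G_r$ be the graph on $\mathbb Z^d$ joining sites at Euclidean distance at most $2r$. The *cell* of $v$ is $v+[-\frac12,\frac12)^d$. For a configuration $\varphi$, let $\sigma_r(\varphi)$ be the set of edges $\{v,v'\}$ whose two cells contain points of $\varphi$ at distance at most $r$ from each other. Cells have diameter less than $r$, so open paths of $\sigma_r(\varphi)$ correspond to $r$-paths in $\varphi$.

We write $\beta_\eta$ for Bernoulli bond percolation of density $\eta$ on $\mathbb G_r$, independent of everything else. Stochastic domination is denoted by $\preceq$.

A random edge set has *range $R$* if it is a function of independent variables indexed by $\mathbb Z^d$, and each edge depends only on variables within $\ell^\infty$-distance $R$ of both of its endpoints. It is *periodic* if its law is invariant under $N\mathbb Z^d$ for some $N$.

**Proposition 3 (Comparison with a finite-range model).** *Let $r>r_0$ and $\delta\in(0,1)$. There are a periodic random edge set $\tilde\sigma$ of finite range and a constant $M$ with the following property. For all $D,\psi$ and $X\sim\mu_D^\psi$,*
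$$\sigma_r(X)\preceq\tilde\sigma\cup\beta_\delta\qquad\text{and}\qquad\tilde\sigma\preceq\sigma_r(X)\cup\beta_\delta$$
*on the edges at distance at least $M$ from $D^c$.*

By the DLR equations, both relations hold on all edges for the infinite-volume process.

The second result trades sprinkling for an increase of the radius. For compact sets $K,T$ and a configuration $Y$, write "$K\leftrightarrow_rT$ in $Y$" if some $r$-path starts in $K$, ends in $T$, and has all its other vertices in $Y$.

**Proposition 4 (Removal of sprinkling).** *Let $r_0<r_-<r_+$. There are $\eta_*\in(0,\frac12]$ and $\rho_*<\infty$ with the following property. Let $K,T$ be compact connected sets whose diameters and mutual distance are at least $\rho_*$. Let $B_{\rho_*}(W)\subset D$ and $X\sim\mu_D^\psi$. Then*
$$\mathbb P\big(\sigma_{r_-}(X)\cup\beta_{\eta_*}\text{ has a path from $K$ to $T$ with vertices in }W\big)\le\mathbb P\big(K\leftrightarrow_{r_+}T\text{ in }X\cap B_{\rho_*}(W)\big).$$

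Proposition 4 is proved in Appendix A. The rest of this section proves Proposition 3. We begin with three elementary facts that are used throughout.

**Lemma 5 (Local modifications).** *Let $X\sim\mu_D^\psi$, or let $X$ be the infinite-volume process, with $D=\mathbb R^d$ and $\psi=\varnothing$.*

*(a) Consider $X$ together with independent Bernoulli variables of parameter at most $\frac12$. Fix $q$ of these variables and a bounded set $B\subset D$. Suppose that every outcome in $E$ can be turned into an outcome in $E'$ by deleting some points in $B$ and setting some of the $q$ variables to zero. Then*
$$\mathbb P(E)\le2^qe^{\alpha|B|}\,\mathbb P(E').$$

*(b) Call $u\in D^k$ admissible if its entries are more than $r_0$ away from each other and from $X\cup\psi$. For measurable $f\ge0$,*
$$\mathbb E\sum_{u\in X^k\text{ with distinct entries}}f(u,X\setminus u)\ \ge\ \lambda^k\,\mathbb E\int f(u,X)\mathbf 1\{u\text{ admissible}\}\,\mathrm du .$$

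*(c) Let $\xi$ be any random edge set, and let $A$ be an increasing event depending on finitely many edges. Call a finite edge set $F$ pivotal if $\xi\cup\beta_\eta\notin A$ and $\xi\cup\beta_\eta\cup F\in A$. Then*
$$\mathbb P(F\text{ pivotal})\le\eta^{-|F|}\sum_{e\in F}\mathbb P(e\text{ pivotal}),\qquad\sum_e\mathbb P(e\text{ pivotal})\le\partial_\eta\mathbb P(\xi\cup\beta_\eta\in A).$$

*Proof.* (a) Bound $\mathbf 1_E$ by the number of allowed deletions that lead into $E'$. Restoring $k$ points multiplies the density by at most $\alpha^k$, and integrating over them gives the factor $e^{\alpha|B|}$. Restoring Bernoulli variables does not increase the weight and can be done in at most $2^q$ ways.

(b) By the definition of the density, the left side equals $\mathbb E\int f(u,X)w(u\mid X\cup\psi)\,\mathrm du$. For admissible $u$, the weight is $\lambda^k$.

(c) Add the edges $e_1,e_2,\dots$ of $F$ in turn. If $F$ is pivotal, then some $e_i$ is pivotal after $e_1,\dots,e_{i-1}$ have been added. This has probability
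$$\mathbb P(e_i\text{ pivotal}\mid e_1,\dots,e_{i-1}\in\beta_\eta)\le\eta^{-|F|}\,\mathbb P(e_i\text{ pivotal}).$$
The second inequality is Russo's formula, applied conditionally on $\xi$. ∎

### 4.2. A local construction from almost independent variables

We first put (2) in ratio form. For lattice models, this implication is due to Alexander [Al].

**Lemma 6 (Ratio mixing).** *Let $\Delta$ be a bounded Borel set, $\ell>4r_0$ and $U=B_\ell(\Delta)$. Suppose that*
$$t:=C_0|B_{r_0}(U)|e^{-c_0(\ell/2-r_0)}<1.$$
*Then, for every $\tau\subset U^c$ and every $g\ge0$ depending only on the configuration in $\Delta$,*
$$(1-t)^4\mu_U^\varnothing(g)\le\mu_U^\tau(g)\le(1-t)^{-4}\mu_U^\varnothing(g).$$

*Proof.* For finite $a\subset\Delta$, put $Z(a,\tau)=Z_{U\setminus\Delta}(a\cup\tau)$. Consider the layer
$$\{x:\ell/2\le\operatorname{dist}(x,\Delta)\le\ell/2+r_0\}.$$
Points on opposite sides of it do not interact. Hence the marginal of $\mu_{U\setminus\Delta}^{a\cup\tau}$ on the layer has a density of the form $f_{a,\tau}=u_av_\tau/Z(a,\tau)$. It follows that
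$$\sqrt{Z(a,\tau)Z(\varnothing,\varnothing)}\int\sqrt{f_{a,\tau}f_{\varnothing,\varnothing}}=\sqrt{Z(a,\varnothing)Z(\varnothing,\tau)}\int\sqrt{f_{a,\varnothing}f_{\varnothing,\tau}} .$$
By (2) and $\sqrt{ff'}\ge\min\{f,f'\}$, both integrals lie in $[1-t,1]$. Thus $Z(a,\tau)/Z(a,\varnothing)$ is independent of $a$ up to a factor in $[(1-t)^2,(1-t)^{-2}]$.

The marginal density of $\mu_U^\tau$ on $\Delta$ is proportional to $w(a\mid\varnothing)Z(a,\tau)$. Normalizing gives the claim. ∎

Write $Q_z=Lz+[0,L)^d$ for $z\in\mathbb Z^d$. The next lemma represents all finite-volume Gibbs measures through the same local rule. It is essential that $m_0$ does not depend on $\varepsilon$.

**Lemma 7 (Local construction).** *There are $m_0,m_1\in\mathbb N$ depending only on $d$ such that the following holds. For every $\varepsilon>0$, there are $L\in\mathbb N$ and measurable functions $\Phi_z,h_z$ on $[0,1]^{\mathbb Z^d}$, covariant under shifts by $2\mathbb Z^d$, with these properties.*

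*(i) The value $\Phi_z(\omega)$ is a finite configuration in $Q_z$, and $|h_z-1|\le\varepsilon$. Both functions depend only on the $\omega_y$ with $|y-z|_\infty\le m_0$.*

*(ii) Given $D$ and $\psi$, let $I=\{z:\operatorname{dist}(Q_z,D^c)\ge m_1L\}$. The restriction of $\mu_D^\psi$ to $\bigcup_{z\in I}Q_z$ is the law of $\bigcup_{z\in I}\Phi_z(\omega)$ for a random $\omega$. Given its other coordinates, $\omega_I$ has density proportional to $\prod_z h_z(\omega)$, where $z$ ranges over the sites within $\ell^\infty$-distance $m_0$ of $I$.*

*Proof.* We add the cubes in $m=2^d$ stages, discarding a boundary layer at each stage.

**Geometry.** Give $z$ a colour $c(z)\in\{1,\dots,m\}$ according to its class modulo $2$. Let $\mathcal Z=\{z:B_L(Q_z)\subset D\}$. For $0\le j\le m$, let $P_j$ be the complement in $\mathbb R^d$ of the union of the cubes $Q_z$ with $z\in\mathcal Z$ and $c(z)>j$. Put
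$$s_j=\frac{(m-j)L}{3m},\qquad\ell=\frac L{3m}-3r_0,\qquad A_j=B_{s_j}(P_j),\qquad V_j=B_{s_j}(P_{j-1})\quad(j\ge1).$$
For $z\in\mathcal Z$ of colour $j$, put
$$H_z=B_{s_j}(Q_z)\setminus V_j,\qquad\Gamma_z=H_z\cap B_{r_0}(V_j),\qquad\Delta_z=B_{r_0}(\Gamma_z),\qquad U_z=B_\ell(\Delta_z).$$
Write $\partial A=A\cap B_{r_0}(A^c)$. For large $L$ we have the following.

- The set $A_j$ is the disjoint union of $V_j$ and the sets $H_z$ of colour $j$.
- We have $A_{j-1}=B_{\ell+3r_0}(V_j)$. Hence $V_j$ and all $U_z$ of colour $j$ lie in $A_{j-1}\setminus\partial A_{j-1}$.
- We have $B_{r_0}(U_z\cup H_z)\subset B_{L/3}(Q_z)\subset D$. For distinct $z$ of one colour, these sets are more than $r_0$ apart.

**Intermediate measures.** We define laws $\nu_j$ on configurations in $A_j\cap D$ with densities of the form
$$w(\varphi\mid\psi)\,G_j(\varphi\cap\partial A_j).\tag{3}$$
Start with $\nu_0=\mu_{A_0\cap D}^\psi$. For $z$ of colour $j$, put
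$$g_z(\varphi)=\mathbf 1\{\varphi\cap\Gamma_z=\varnothing\}\,Z_{H_z}(\varphi\cap V_j).$$
This function depends only on $\varphi\cap\Delta_z$. We obtain $\nu_j$ by three operations:

1. reweight $\nu_{j-1}$ by $\prod_{c(z)=j}g_z$;
2. discard the points outside $V_j$;
3. fill the sets $H_z$ independently according to $\mu_{H_z}^{\varphi\cap V_j}$.

To verify (3), note that after the reweighting all discarded points lie in
$$E_j=A_{j-1}\setminus\Big(V_j\cup\bigcup_{c(z)=j}\Gamma_z\Big).$$
A point of $E_j$ within distance $r_0$ of $V_j$ belongs to no $H_z$, and hence lies outside $A_j$. So only points of $V_j\cap\partial A_j$ interact with discarded points. Moreover, $G_{j-1}$ involves only discarded points. Integrating the discarded points out therefore gives a factor $G_j$ that depends only on $\varphi\cap V_j\cap\partial A_j$.

The partition functions in the $g_z$ cancel the normalizations of the fillings. The remaining weights multiply to $w(\cdot\mid\psi)$, which proves (3). Since $A_m=\mathbb R^d$, we conclude that $\nu_m=\mu_D^\psi$.

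**Local implementation.** Under $\nu_{j-1}$, condition on the configuration $\tau$ outside the sets $U_z$ of colour $j$. By (3), the configurations in these sets are independent with laws $\mu_{U_z}^\tau$. The first operation can therefore be performed in two steps. First reweight by $\prod_{c(z)=j}h_z$, where
$$h_z=\mu_{U_z}^\tau(g_z)\big/\mu_{U_z}^\varnothing(g_z).$$
Then resample each $U_z$ from the law proportional to $g_z\,\mathrm d\mu_{U_z}^\tau$. The expectations are positive because $g_z(\varnothing)>0$. Since $|B_{r_0}(U_z)|\le(2L)^d$, Lemma 6 gives $|h_z-1|\le\varepsilon$ for large $L$, uniformly in all data.

Realize the resampling of $U_z$ and the filling of $H_z$ as a measurable function of one uniform variable $\omega_z$ and the current configuration in $B_{L/3}(Q_z)$. By induction on $j$, the final output has law $\mu_D^\psi$ when the input $(\varphi_0,\omega)$ has law proportional to
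$$\prod_{z\in\mathcal Z}h_z\ \nu_0(\mathrm d\varphi_0)\,\mathrm d\omega.$$

Each stage moves information by less than $2L$ in $\ell^\infty$-distance. Thus $h_z$ and the output in $Q_z$ depend only on inputs within $m_0=2m+2$ blocks of $z$. If $z$ is far enough from $\mathcal Z^c$, in a sense depending only on $d$, these functions do not involve $\varphi_0$, $D$ or $\psi$, and they can be chosen covariantly. They define $h_z$ and $\Phi_z$. Taking $m_1$ large gives (ii). ∎

### 4.3. Disagreement bounds and the proof of Proposition 3

The next estimate is a variant of the Dobrushin–Föllmer covariance bound [Fö]. What matters is that $F$ enters through averaged influences rather than suprema.

Consider a positive density on $[0,1]^J$, with $J$ finite. Let $\mathbb E_y$ denote conditional expectation given all coordinates except $y$. Let $\operatorname{osc}_yG$ be the largest change of $G$ caused by changing coordinate $y$.

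**Lemma 8 (Covariances from disagreement).** *Let $\mathsf C$ be a symmetric nonnegative matrix with row sums at most $\frac12$. Suppose that changing coordinate $y$ changes the conditional law of coordinate $x$ by at most $\mathsf C_{xy}$ in total variation. Then, for bounded $F$ and $G$,*
$$|\operatorname{Cov}(F,G)|\le\sum_y\sum_{k\ge0}(\mathsf C^k\operatorname{osc}G)_y\ \mathbb E|F-\mathbb E_yF| .$$

*Proof.* Take two configurations that disagree only at $y$, and couple their updates at $x$ optimally. For $x\neq y$, this gives
$$\operatorname{osc}_y(\mathbb E_xG)\le\operatorname{osc}_yG+\mathsf C_{xy}\operatorname{osc}_xG.$$
For $x=y$, the disagreement disappears. Hence the operator $P=|J|^{-1}\sum_x\mathbb E_x$ satisfies
$$\operatorname{osc}(PG)\le\big(\mathrm{Id}-|J|^{-1}(\mathrm{Id}-\mathsf C)\big)\operatorname{osc}G.$$
Consequently $P^nG\to\mathbb EG$ uniformly, and
$$|J|^{-1}\sum_{n\ge0}\operatorname{osc}(P^nG)\le\sum_{k\ge0}\mathsf C^k\operatorname{osc}G.$$
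Telescoping gives
$$\operatorname{Cov}(F,G)=\frac1{|J|}\sum_{n\ge0}\sum_y\mathbb E\big[(F-\mathbb E_yF)(P^nG-\mathbb E_yP^nG)\big].$$
The last factor is at most $\operatorname{osc}_y(P^nG)$ in absolute value. ∎

*Proof of Proposition 3.* Apply Lemma 7 with a small $\varepsilon=\varepsilon(d)$. Condition on the coordinates of $\omega$ outside $I$. For $s\in[0,1]$, let $\pi_s$ be the law on $[0,1]^I$ with density proportional to $\prod_zh_z^s$.

A *sweep* goes through the residue classes modulo $2m_0+1$ in a fixed order. It resamples each coordinate in the current class from its conditional law under $\pi_1$. Start from $\omega^0\sim\pi_s$, and let $\omega^1,\dots,\omega^N$ be the results of $N$ successive sweeps.

For $s=1$, the output $\omega^N$ has law $\pi_1$. For $s=0$, it is a finite-range function of independent variables. Perform the latter construction on all of $\mathbb Z^d$, and define
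$$\tilde\sigma=\sigma_r\Big(\bigcup_z\Phi_z(\omega^N)\Big).$$
This edge set is periodic and has finite range. For $M=M(N,L,r)$ large, the construction in $I$ with $s=0$ has the law of $\tilde\sigma$ on the edges at distance at least $M$ from $D^c$.

The joint density of $(\omega^0,\dots,\omega^N)$ is proportional to the product of the factors $h_z(\omega^0)^s$ and the update densities. Each factor is $1+O(\varepsilon)$ and involves $O(1)$ variables, from at most two consecutive times. Each variable occurs in $O(1)$ factors. The implied constants depend only on $d$. For small $\varepsilon$, Lemma 8 therefore applies to this joint law, with a matrix $\mathsf C$ that links only variables at equal or consecutive times.

Let $A$ be an increasing event depending on edges at distance at least $M$ from $D^c$. Let $F$ be the indicator that
$$\sigma_r\Big(\bigcup_{z\in I}\Phi_z(\omega^N)\Big)\cup\beta_\eta\in A,$$
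and put $p(s,\eta)=\mathbb EF$. Then
$$\partial_sp=\operatorname{Cov}(F,G),\qquad G=\sum_z\log h_z(\omega^0).$$
For small $\varepsilon$, the vector $\operatorname{osc}G$ is bounded by $1$. It is supported at time $0$, whereas $F$ depends only on time $N$ and on $\beta_\eta$. Applying Lemma 8 conditionally on $\beta_\eta$ gives
$$|\partial_sp|\le2^{1-N}\sum_{z\in I}\mathbb E|F-\mathbb E_{(z,N)}F| .$$

The variable $\omega^N_z$ affects only a fixed set $F_z$ of edges. The sizes and overlaps of these sets are bounded independently of $N$ and $D$. Resampling this variable from its conditional law produces an exchangeable pair, so
$$\mathbb E|F-\mathbb E_{(z,N)}F|\le2\,\mathbb P(F_z\text{ pivotal}).$$
Lemma 5(c) now yields
$$|\partial_sp|\le C2^{-N}\partial_\eta p\qquad\text{for }\eta\in[\delta/2,\delta],$$
where $C$ does not depend on $N$, $A$, $D$ or the conditioning.

Choose $N$ with $C2^{-N}\le\delta/2$. Integrating along the two diagonals of $[0,1]\times[\delta/2,\delta]$ gives
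$$p(1,0)\le p(1,\delta/2)\le p(0,\delta),\qquad p(0,0)\le p(0,\delta/2)\le p(1,\delta).$$
Averaging over the coordinates outside $I$ completes the proof. ∎

## 5. Proof of Theorem 1 – the subcritical phase

We use two published results.

The first is the OSSS inequality [OSSS]; see [DRT2] for general product spaces. Suppose that a randomized algorithm determines a $\{0,1\}$-valued function $f$ of finitely many independent variables. Then
$$\operatorname{Var}f\le\sum_i\mathbb P(i\text{ is queried})\ \mathbb P(\text{resampling }i\text{ changes }f).\tag{4}$$

The second is [DRT1, Lemma 3.1]. Let $f_n$ be a convergent, uniformly bounded sequence of nonnegative increasing differentiable functions on $[a,b]$, with
$$f_n'\ge\frac{n}{\sum_{k=0}^{n-1}f_k}\,f_n\qquad(n\ge1).\tag{5}$$
Then there is $x_*\in[a,b]$ such that $f_n(x)$ decays exponentially for $x<x_*$, and $\lim_n f_n(x)\ge x-x_*$ for $x>x_*$.

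Write $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$.

*Proof of Theorem 1.* Choose $r_+\in(r,r_c)$. Apply Proposition 4 with $r_-=r$, with $K$ a fixed large ball, and with $T$ a sphere whose radius tends to infinity. It follows that $\sigma_r(X)\cup\beta_{\eta_*}$ has no infinite cluster.

Put $\delta=\eta_*/4$, and let $\tilde\sigma$ be given by Proposition 3, with range $R\ge2r$. Then $\tilde\sigma\cup\beta_{3\delta}$ has no infinite cluster, and $\sigma_r(X)\preceq\tilde\sigma\cup\beta_\delta$.

Fix an integer $\ell$ exceeding the sum of $2R$ and the period of $\tilde\sigma$. For $\eta\in[\delta,3\delta]$, let $\theta_n(\eta)$ be the probability that $\tilde\sigma\cup\beta_\eta$ connects $\Lambda_\ell$ to $\Lambda_n^c$. Set $\theta_n=1$ for $n<\ell$. Then $\theta_n\to0$ uniformly on $[\delta,3\delta]$.

For $n\ge2\ell$, choose $k$ uniformly from $\{\ell,\dots,n\}$. Explore the clusters of the shell $\{v:k-2r\le|v|_\infty\le k\}$, using edges with an endpoint in $\Lambda_n$. Every path from $\Lambda_\ell$ to $\Lambda_n^c$ visits this shell, so the exploration determines the event.

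A variable located at $x$ is queried only if $x+\Lambda_R$ meets an explored cluster. By periodicity, this has probability at most $\theta_j$ with $j=\big||x|_\infty-k\big|-2\ell$. Averaging over $k$, every variable is queried with probability at most $Cn^{-1}\sum_{j<n}\theta_j$.

If resampling a variable changes the outcome, then the bounded set of edges depending on it is pivotal in one of the two configurations. By Lemma 5(c), the resampling probabilities in (4) sum to at most $C\theta_n'$. Hence, for all sufficiently large $n$, say $n\ge n_0$,
$$\theta_n'\ge c\,\frac{n}{\sum_{j=0}^{n-1}\theta_j}\,\theta_n\qquad\text{on }[\delta,3\delta].$$

Since $\theta_{n_0}\ge\delta^{n_0+1}$, the functions $f_n=C'\theta_{n+n_0}$ satisfy (5) for a large constant $C'$. Their limit is zero, so $x_*=3\delta$. Therefore $\theta_n(\delta)$ decays exponentially. As $\sigma_r(X)\preceq\tilde\sigma\cup\beta_\delta$ and $\Lambda_\ell$ contains all cells within distance $r$ of the origin, the theorem follows. ∎

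## 6. Proof of Theorem 2 – the supercritical phase

We work under the hypotheses of Theorem 2. The main step is a renormalization that holds for every boundary condition. Given a scale $n$ and $\mathcal A\subset\mathbb Z^d$, put
$$\mathcal A^{(t)}=10n\mathcal A+[-tn,tn]^d.$$
Let $\mathbf P_p$ denote nearest-neighbour Bernoulli bond percolation of density $p$.

**Proposition 9 (Renormalization).** *For every $\varepsilon>0$, there are arbitrarily large $n$ with the following property. Let $\mathcal A\ni0$ be finite, and let $\mathcal A'\subset\mathcal A\setminus\Lambda_1$ be nearest-neighbour connected. For all $D\supset\mathcal A^{(14)}$, all $\psi$, and $X\sim\mu_D^\psi$,*
$$\mathbb P\big(\{0\}^{(5)}\leftrightarrow_r\mathcal A'^{(5)}\text{ in }X\cap\mathcal A^{(13)}\big)\ge\mathbf P_{1-\varepsilon}(0\text{ is connected to }\mathcal A'\text{ in }\mathcal A).$$

By translation invariance of $\kappa$, the same bound holds after translating all the sets. We prove the proposition in Sections 6.1 and 6.2, and deduce Theorem 2 in Section 6.3.

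### 6.1. A replacement for the square-root trick

Fix $r_-$ with $\max\{r_0,r_c\}<r_-<r$. Let $\delta=\eta_*/4$, where $\eta_*$ comes from Proposition 4 with $r_+=r$. Work on $\mathbb G=\mathbb G_{r_-}$, and put
$$\xi=\sigma_{r_-}(X)\cup\beta_\delta$$
for the infinite-volume process $X$.

The field $\xi$ is stationary, mixing and invariant under the symmetry group $\mathfrak S$ of the cube. It percolates. Since $\beta_\delta$ provides positive finite energy, its infinite cluster is almost surely unique by the Burton–Keane theorem in the form of [GKN].

A *facet* of $\Lambda_n$ is an image under $\mathfrak S$ of
$$\{v\in\Lambda_n:v_1>n-2r,\ v_2,\dots,v_d\ge0\}.$$
For a facet $T$ and a set $\Pi\subset\mathbb Z^d$, the *contact set* $J(T,\Pi)$ consists of

- the sites of $T\cap\Pi$, and
- the sites of $\Lambda_n\setminus\Pi$ that are $\mathbb G$-adjacent to $\Pi$ and are joined to $T$ by an open path, possibly trivial, in $\Lambda_n\setminus\Pi$.

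This set is increasing in the open edges. It depends only on edges with both endpoints outside $\Pi$.

**Lemma 10 (Many contacts).** *Let $c_*=1/(2|\mathfrak S|)$. For every $k$, there is $u$ such that the following holds for all sufficiently large $n$. If $K\ni0$ is a $\mathbb G$-connected set of $u$ sites, $\Pi\supset K$, and $T$ is a facet of $\Lambda_n$, then*
$$\mathbb P\big(|J(T,\Pi)|\ge k\text{ in }\xi\big)\ge c_*.$$

*Proof.* Call an event decreasing if it is preserved under deletion of points of $X$ and of edges of $\beta_\delta$. Take $n$ so large that $K\subset\Lambda_n\setminus T$. We first show that, for every decreasing event $E$,
$$\mathbb P\big(E,\ |J(T,\Pi)|<k\big)\le C^k\,\mathbb P\big(E,\ T\text{ is not connected to }K\text{ in }\Lambda_n\big),\tag{6}$$
where $C$ does not depend on $u,n,K$ or $\Pi$.

Fix a possible value $J_0$ of the contact set, with $|J_0|<k$. Consider the sites of $\Pi$ that belong to $J_0$ or are adjacent to it. Empty their cells, and delete all edges of $\beta_\delta$ incident to them. This preserves both $E$ and the event $\{J=J_0\}$. It also destroys every path from $T$ to $K$ in $\Lambda_n$, because such a path enters $\Pi$ at one of these sites. Apply Lemma 5(a) and sum over the disjoint events $\{J=J_0\}$ to obtain (6).

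Now suppose that the conclusion fails for some $K,\Pi,T$. By symmetry and a union bound, the decreasing event
$$\{|J(gT,g\Pi)|<k\text{ for all }g\in\mathfrak S\}$$
has probability at least $\frac12$. Applying (6) once for each $g$ gives
$$\mathbb P\big(\text{for all }g,\ gT\text{ is not connected to }gK\text{ in }\Lambda_n\big)\ge\tfrac12C^{-k|\mathfrak S|}.\tag{7}$$

The indicators of membership in the infinite cluster have positive mean. By mixing, their covariances tend to zero with distance. Chebyshev's inequality therefore shows that a set of $u$ sites meets the infinite cluster with probability tending to $1$ as $u\to\infty$, uniformly over the set. So, for large $u$, all the sets $gK\subset\Lambda_{2ru}$ meet it with probability close to $1$.

Fix such a $u$ and let $n\to\infty$. By uniqueness, with probability tending to $1$, all sites of the infinite cluster in $\Lambda_{2ru}$ are connected to each other within $\Lambda_n$. They are then also connected within $\Lambda_n$ to some facet $gT$. For suitable $u$ and all large $n$, this contradicts (7). ∎

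### 6.2. Proof of Proposition 9

Let $\tilde\sigma$ and $M$ be given by Proposition 3 for $r_-$ and $\delta$. The *base configuration* $\tilde\sigma\cup\beta_{2\delta}$ dominates $\xi$. It has some finite range $R\ge2r$.

We grow a finite $\mathbb G$-connected set $\mathcal C$, starting from $\Lambda_{2n}$. We reveal only base variables within $\ell^\infty$-distance $R$ of the current set $\mathcal C$. The parameters are chosen in the order $j,\delta',k,u,n$.

**Rounds.** A *round* at $x\in\mathcal C$ has two steps. First add a fresh independent sprinkling of density $\delta'$ to the edges in $x+\Lambda_{2n}$. Then add to $\mathcal C$ all sites joined to it by an open path in this box.

Fix a facet $T$. We claim that, given the past, a round makes $\mathcal C$ meet $x+T$ with probability at least $c_*/2$.

Let $\Pi=\mathcal C+\Lambda_{2R}$ before the round. Base edges outside $\Pi$ depend only on unrevealed variables, so they have their unconditional law. The set $\mathcal C$ contains a connected set of $u$ sites that includes $x$. By Lemma 10, translation invariance of $\xi$, and domination, the base configuration has at least $k$ contacts between $x+T$ and $\Pi$ in $x+\Lambda_n$ with conditional probability at least $c_*$.

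Each contact is within distance $3R$ of $\mathcal C$. It is therefore joined to $\mathcal C$ by a nearest-neighbour path of length at most $3dR$, which lies in $x+\Lambda_{2n}$ if $n\ge3R$. Among these paths, at least $k/C$ are disjoint, with $C=C(d,R)$. If $k$ is large in terms of $\delta'$, the fresh sprinkling opens one of them with probability at least $\frac12$. This proves the claim.

A *move* consists of $j$ rounds with the same $x$ and $T$. It fails to reach $x+T$ with conditional probability at most $(1-c_*/2)^j$. Choose $j$ so that this is at most $\varepsilon/20$.

**Steering.** Let $y,y'\in10n\mathcal A$ be neighbours, and suppose that $\mathcal C$ has a site $x\in y+\Lambda_{2n}$. Make a move from $x$ in the direction of $y'-y$. Choose the facet so that each transverse coordinate moves towards the corresponding coordinate of $y$. Then repeat from a site reached on that facet.

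Each successful move advances by more than $n/2$ and at most $n$. The transverse deviations from $y$ remain at most $2n$. Hence $\mathcal C$ reaches $y'+\Lambda_{2n}$ within $20$ moves, with conditional probability at least $1-\varepsilon$. All these moves take place in $y+\Lambda_{12n}$. We call this procedure a *test* of the bond $\{y,y'\}$.

Starting from the origin, successively test untested bonds of $\mathcal A$ that lead from a reached site to an unreached one. Each test succeeds with conditional probability at least $1-\varepsilon$. The reached sites therefore dominate the cluster of the origin in $\mathcal A$ under $\mathbf P_{1-\varepsilon}$.

Each edge of $\mathbb G$ takes part in at most $N_*=40jd\,3^d$ rounds. Set $\delta'=\delta/N_*$. Sample $N_*$ independent Bernoulli($\delta'$) variables for each edge in advance, and use them in turn. The total extra sprinkling is then dominated by $\beta_\delta$, independently of the base configuration.

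It follows that $\tilde\sigma\cup\beta_{3\delta}$ connects $\{0\}^{(5)}$ to $\mathcal A'^{(5)}$ inside $\mathcal A^{(12)}$ with at least the probability claimed in the proposition. Finally, take $n\ge\max\{M,\rho_*\}$. Proposition 3 transfers the bound to $\sigma_{r_-}(X)\cup\beta_{4\delta}$ under $\mu_D^\psi$. Proposition 4 then removes the sprinkling. ∎

### 6.3. Finite clusters

*Proof of Theorem 2 for $d\ge3$.* Choose $\varepsilon$ so that the origin of $\mathbb Z^2$ percolates with probability at least $\frac12$ under $\mathbf P_{1-\varepsilon}$. Take $n$ large as in Proposition 9.

Let $\mathcal A$ be a square centred at the origin in the plane spanned by $e_2,e_3$, and let $\mathcal A'$ be its boundary. Let the square grow. With probability at least $\frac12$, the points of $X$ in the slab
$$\Sigma=[-13n,13n]\times\mathbb R^2\times[-13n,13n]^{d-3}$$
have an infinite $r$-cluster with a point within distance $r$ of $[-5n,5n]^d$. This proves (b). The bound also holds conditionally on the configuration outside the $n$-neighbourhood of $\Sigma$ in the $\ell^\infty$-norm, and for all translates.

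For (a), put $s=(r_0+r)/2$ and $\gamma=(r-r_0)/8$. Let $H_t=\{x:x_1\le t\}$, and let $\mathcal C(t)$ be the cluster of the origin in $(X\cap H_t)\cup\{0\}$.

For $a\ge0$, let $\tau(a)$ be the first $t\in\{a+\gamma,a+2\gamma,\dots\}$ such that $\mathcal C(t)$ contains a point $x$ with $x_1>t-\gamma$. If $\mathcal C_r\not\subset H_a$, then $\tau(a)\le a+r+\gamma$. We claim that there is $c>0$ such that
$$\mathbb P\big(\mathcal C(a+30n)\text{ is infinite}\ \big|\ \tau(a),\,X\cap H_{\tau(a)}\big)\ge c\qquad\text{on }\{\tau(a)\le a+r+\gamma\}.\tag{8}$$

The variable $\tau=\tau(a)$ is a discrete stopping time, so the conditional law satisfies the DLR equations outside $H_\tau$. Choose the point $x$ by a fixed rule and put $v=x+se_1$. With conditional probability at least $\frac12$, the slab $x+15ne_1+\Sigma$ contains an infinite cluster that comes within distance $Cn$ of $v$.

Let $y$ be the point closest to $v$ among all infinite clusters of this slab. Then $|y-v|\ge n$. Delete all points outside $H_\tau$ that are closer to $v$ than $y$ is. The infinite clusters of the slab are unaffected. By Lemma 5(a), the resulting event has conditional probability bounded below by a positive constant.

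Now insert $v$, together with equally spaced points of the segment from $v$ to $y$, with spacing in $[s-\gamma,s]$. Allow each inserted point to be perturbed by at most $\gamma$. Since $s-r_0=r-s=4\gamma$, every such tuple is admissible and joins $x$ to $y$ by an $r$-path.

The number of inserted points is bounded. In the new configuration, they are the points outside $H_\tau$ closest to $v$, so each configuration arises from a bounded number of tuples. Lemma 5(b) therefore gives (8).

Let $a_i=30ni$. Let $E_i$ be the event that $\mathcal C(a_i)$ is finite and that $\tau(a_l)\le a_l+r+\gamma$ for all $l<i$. This event is determined by $X\cap H_{a_i}$. By (8),
$$\mathbb P(E_{i+1})\le(1-c)\,\mathbb P(E_i).$$
A finite cluster $\mathcal C_r$ that leaves $H_{a_i}$ forces $E_i$. A union bound over the $2d$ coordinate directions proves (a). ∎

*Proof of Theorem 2 for $d=2$.* Apply Proposition 9 with $\mathcal A=\{0,\dots,10\}\times\{0\}$ and $\mathcal A'=\{(10,0)\}$. For large $n$, with probability at least $1-10\varepsilon$, the set $B_{r/2}(X)$ contains a lengthwise crossing of $[6n,94n]\times[-13n,13n]$.

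Place four such rectangles along the sides of $[-30n,30n]^2$, centred at the midpoints of the sides. Their crossings produce a closed curve surrounding $[-16n,16n]^2$.

Tile the plane by squares of side $2n$. Call a square *good* if the translate of this event to its centre occurs, using only points in the concentric square of side $126n$. Given the configuration outside the concentric square of side $130n$, a square is bad with probability at most $40\varepsilon$. Hence any $j$ given squares are all bad with probability at most $(40\varepsilon)^{j/C}$, where $C$ is an absolute constant.

Suppose that $\mathcal C_r$ is finite, with radius at least $t\ge400n$. The set $O=B_{r/2}(\mathcal C_r)$ is compact and connected. Its outer boundary is connected, surrounds the origin, and has diameter at least $t$.

If this boundary met a good square, then $O$ would intersect the corresponding closed curve and would therefore contain it. That curve would enclose a point of the outer boundary, which is impossible.

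So there is a $*$-connected set of $j\ge ct/n$ bad squares within distance $Cjn$ of the origin. There are at most $C^j$ such sets of size $j$. For small $\varepsilon$, summing over $j$ proves (a). ∎

## Appendix A. Proof of Proposition 4

The difficulty is that $r$ may be only slightly larger than $r_0$. Two nearby clusters may then leave no room between them for an admissible point. We therefore join them the long way round a circle.

Throughout the appendix, $r\in[r_-,r_+]$, $s=(r_0+r)/2$ and $\gamma=(r_--r_0)/8$. Thus $s-r_0=r-s\ge4\gamma$.

**Lemma 11 (An admissible chain).** *There is $\rho_0\ge r_+$, depending only on $r_0,r_-,r_+$, with the following property. Suppose that*
$$|x|=\rho\ge\rho_0,\qquad\rho-r/2\le|y|\le\rho,\qquad|x-y|>r.$$
*Put $a=\rho-s$. Then there are points $p_1,\dots,p_k$ of norm $a$, with $k\le2\pi\rho/s+2$, such that:*

*(i) the sequence $x,p_1,\dots,p_k,y$ is an $s$-path;*

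*(ii) for every $j$ and every $t\in[0,2r]$, the point $(1-t/a)p_j$ is at distance at least $\max\{s-\gamma,t\}$ from $y$, from every $p_i$ with $i\ne j$, and from $\{q:|q|\ge\rho\}$.*

*Proof.* Work in a plane through $0,x,y$. Put $x$ at angle $0$ and $y$ at angle $\theta\in[0,\pi]$. Write $h=\rho-|y|\le r/2<s$ and $\chi(\phi)=2\sin(\phi/2)$. Points with radii $b,b'$ and angular difference $\phi$ have squared distance
$$(b-b')^2+bb'\chi(\phi)^2.\tag{9}$$

Let $p_1=(a/\rho)x$. Choose $\phi\ge0$ small with
$$a|y|\chi(\phi)^2=2sh-h^2.$$
The point of radius $a$ and angle $\theta+\phi$ is then at distance exactly $s$ from $y$. This point will be $p_k$. Since $2sh-h^2\ge h^2$, formula (9) gives
$$\rho^2(\theta^2+\phi^2)\ge(|x-y|^2-h^2)+h^2>r^2 .$$
Hence $r/\rho<\theta+\phi\le3\pi/2$ for large $\rho$. Moreover,
$$|p_1-y|^2=(s-h)^2+\frac a\rho\big(|x-y|^2-h^2\big)\ge\frac a\rho\big(s^2-2sh+r^2\big)\ge\frac a\rho\,s^2.$$

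Divide the arc of radius $a$ with angles in $[\theta+\phi,2\pi]$ into the smallest number of equal pieces of length at most $s$. Let $p_1,\dots,p_k$ be the endpoints of the pieces, in order of decreasing angle. This proves (i).

As $\rho\to\infty$, the pieces have length $s-o(1)$. The complementary arc has length at least $ar/\rho\ge s-o(1)$. Thus distinct $p_i$ are at least $s-o(1)$ apart.

Every point of the chosen arc has angular distance at least $\min\{\theta,\phi\}$ from $y$. Its distance from $y$ is therefore at least $\min\{|p_1-y|,s\}\ge s-o(1)$.

Finally, let $|q|\ge a$. By (9), the distance from $(1-t/a)p_j$ to $q$ is at least $t$, and it is at least $\sqrt{1-t/a}\,|p_j-q|$. All estimates are uniform, so (ii) follows for large $\rho_0$. ∎

*Proof of Proposition 4.* Put $\rho_1=\rho_0+3r_+$ and $\rho_*=10\rho_1$. Let $S$ be an independent Bernoulli site percolation of density $\zeta\le\frac12$ on $\mathbb Z^d\cap B_{2r_+}(W)$. Its points do not interact with $X$. Put
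$$Y=(X\cap B_{\rho_*}(W))\cup S,\qquad p(r,\zeta)=\mathbb P(K\leftrightarrow_rT\text{ in }Y).$$

**Step 1: From edges to sites.** For each edge of $\mathbb G_{r_-}$, fix a shortest nearest-neighbour path between its endpoints. Each such path has at most $q$ sites, and each site lies on at most $q$ such paths, where $q=q(d,r_-)$.

Attach an independent Bernoulli($\eta^{1/q}$) variable to each pair consisting of an edge and a site on its path. The edges whose variables all equal $1$ dominate $\beta_\eta$. The sites with at least one variable equal to $1$ are dominated by site percolation of density $q\eta^{1/q}$.

It follows that, if $q\eta_*^{1/q}\le\zeta_0$, the left side in Proposition 4 is at most $p(r_-,\zeta_0)$. It remains to find $\zeta_0>0$, independent of $K,T,W,D,\psi$, such that
$$p(r_-,\zeta_0)\le p(r_+,0).\tag{10}$$

Let $b(Y)$ be the smallest radius at which $K$ and $T$ are connected in $Y$. This is a minimum over paths of the longest step, so it is $1$-Lipschitz in the position of each point. A *link* is a pair consisting of a point of $Y$ and either another point of $Y$ or one of the sets $K,T$. Its *length* is the corresponding distance.

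For a site $v\in\mathbb Z^d\cap B_{2r_+}(W)$, define two events.

- $\mathrm{Piv}_v$ is the event that $b(Y)>r\ge b(Y\cup\{v\})$.
- $E_v(\delta)$ is the event that $b(Y)\in(r,r+\delta]$ and that $b(Y)$ is the length of a link containing a point of $X\cap B_{\rho_1}(v)$.

In Steps 2 and 3 we prove that
$$\liminf_{\delta\downarrow0}\delta^{-1}\mathbb P(E_v(\delta))\ge c\,\mathbb P(\mathrm{Piv}_v),\tag{11}$$
where $c>0$ depends only on $d,\alpha,\lambda,r_0,r_-,r_+$. For these two steps, take $v$ as the origin of coordinates.

**Step 2: Clearing a ball.** On $\mathrm{Piv}_v$, the clusters of $K$ and of $T$ are distinct, and both come within distance $r$ of $v$. The sets $K$ and $T$ are connected and have large diameter. So each of the two clusters contains an $r$-path that starts outside $B_{\rho_1}(v)$ and ends in $B_r(v)$. These paths may use points of $K$ and $T$ as vertices.

Call a vertex of such a path a *record* if it is closer to $v$ than all earlier vertices. Along either path, successive record radii differ by at most $r$. Choose a record of the first path with radius in $[\rho_0+r,\rho_0+2r]$. The second path has a record whose radius differs from it by at most $r/2$.

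Let $x$ be whichever of these two records has the larger radius, and call that radius $\rho$. Let $y$ be the first vertex of the other path with $|y|\le\rho$. Then $\rho\in[\rho_0,\rho_1]$ and $|y|\ge\rho-r/2$. Also $|x-y|>r$, because the clusters are distinct.

Delete all points of $Y$ in the open ball of radius $\rho$, except $y$. The initial segments of the two paths, up to $x$ and $y$, survive. The resulting configuration belongs to the following event $E'$:

- $b(Y)>r$;
- there are $\rho\in[\rho_0,\rho_1]$ and $x,y$ as in Lemma 11, one in the cluster of $K$ and the other in the cluster of $T$;
- $Y$ has no point other than $y$ in the open ball of radius $\rho$.

By Lemma 5(a), $\mathbb P(E')\ge c\,\mathbb P(\mathrm{Piv}_v)$.

**Step 3: Creating a critical link.** Fix $Y\in E'$, and take $p_1,\dots,p_k$ from Lemma 11. Any choice of points $u_i\in B_\gamma(p_i)$ connects $K$ to $T$ at radius $r$. Hence, for some $j\le k$, the set $\mathcal U$ of tuples $(u_1,\dots,u_j)\in\prod_{i\le j}B_\gamma(p_i)$ with
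$$b(Y\cup\{u_1,\dots,u_{j-1}\})>r\ge b(Y\cup\{u_1,\dots,u_j\})$$
has Lebesgue measure at least a fixed positive constant.

Let $\mathcal U_\delta\subset\mathcal U$ consist of the tuples for which $Y\cup\{u_1,\dots,u_{j-1}\}$ has no link with length in $(r,r+\delta]$. This configuration is finite, so $\mathcal U_\delta\uparrow\mathcal U$ as $\delta\downarrow0$.

Take a tuple in $\mathcal U_\delta$, with $\delta\le\gamma$. Replace $u_j$ by $u_j-tp_j/a$, for $t\in[0,2r]$. By Lemma 11(ii), the tuple remains admissible.

At $t=2r$, the moving point is more than $r+\delta$ away from all other points of the configuration. It also cannot be within $r+\delta$ of both $K$ and $T$. Thus $b\le r$ at $t=0$, and $b>r+\delta$ at $t=2r$. By the Lipschitz property, $b\in(r,r+\delta]$ on a set of $t$ of measure at least $\delta$.

For such $t$, the link realizing $b$ must contain the moving point, by the definition of $\mathcal U_\delta$. So $E_v(\delta)$ occurs. By Fubini's theorem, the tuples obtained in this way have measure at least $\delta|\mathcal U_\delta|/(2r)$.

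In the resulting configuration, the inserted points are among the $j+1$ points of $X$ closest to $v$. Each configuration therefore arises from a bounded number of tuples. Lemma 5(b) and Fatou's lemma now give (11).

**Step 4: Integration.** Positive level sets of distance functions are Lebesgue null, and $X$ has a density. So, almost surely, at most two points of $X$ belong to links of any one positive length. Consequently
$$\sum_v\mathbf 1_{E_v(\delta)}\le C\,\mathbf 1\{b(Y)\in(r,r+\delta]\}\qquad\text{almost surely}.$$
Russo's formula gives $\partial_\zeta p\le2\sum_v\mathbb P(\mathrm{Piv}_v)$. Summing (11) over $v$, we obtain
$$\partial_\zeta p(r,\zeta)\le C_1\liminf_{\delta\downarrow0}\frac{p(r+\delta,\zeta)-p(r,\zeta)}\delta,\tag{12}$$
where $C_1$ does not depend on $K,T,W,D,\psi$.

Put $\zeta_0=\min\{\frac12,(r_+-r_-)/C_1\}$ and
$$f(t)=p(r_-+C_1t,\ \zeta_0-t),\qquad0\le t\le\zeta_0.$$
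The function $p$ is nondecreasing in $r$. It is a polynomial of bounded degree in $\zeta$, with bounded coefficients that are right-continuous in $r$. So $f$ becomes nondecreasing after adding a suitable linear function. In particular, $f$ is differentiable almost everywhere, and
$$f(\zeta_0)-f(0)\ge\int_0^{\zeta_0}f'(t)\,\mathrm dt.$$
By (12), $f'\ge0$ almost everywhere. This proves (10), and with it the proposition. ∎
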